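\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\Hl}{\mathcal H_\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Restriction of Schr\"odinger eigenfunctions]{Restriction of Schr\"odinger eigenfunctions:\\ sharp bounds and the Kato class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the restriction estimates of Burq--G\'erard--Tzvetkov and Hu hold for $-\Delta_g+V$, with no additional logarithm and in every dimension and codimension, when $V$ is a Kato potential in $L^{n/2}$. For $n\ge3$ and finite exponents, $V\in L^{n/2}$ is enough. The Kato condition alone is enough if and only if $n\le3$: every closed manifold of dimension $n\ge4$ carries a nonnegative Kato potential whose eigenfunctions attain the trivial Sobolev exponents.
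\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $n\ge2$. Let $\Sigma\subset M$ be a smooth compact embedded submanifold, possibly with boundary, of dimension $1\le k\le n-1$ and with volume measure $\sigma$. For $2\le p\le\infty$ put
\[
\delta(k,p)=\begin{cases}\frac{n-1}4-\frac{n-2}{2p},& k=n-1\text{ and }p\le\frac{2n}{n-1},\\[2pt]
\frac{n-1}2-\frac kp,&\text{otherwise.}\end{cases}
\]
Let $\Lambda=\la^{\delta(k,p)}$, except that $\Lambda=(\la\log\la)^{1/2}$ when $(k,p)=(n-2,2)$. With $P=\sqrt{-\Delta_g}$, the estimates of Burq--G\'erard--Tzvetkov \cite{BGT} and Hu \cite{Hu} read
\begin{equation}\label{bgt}
\|\one_{[\la,\la+1]}(P)\|_{L^2(M)\to L^p(\Sigma)}\ls\Lambda,\qquad\la\ge2.
\end{equation}
The powers of $\la$ are attained on the sphere. At $(k,p)=(n-2,2)$, Wang--Zhang \cite{WZ} recently improved the bound to $o(\Lambda)$ and showed that no better rate holds for all smooth $\Sigma$.

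We study \eqref{bgt} for $H_V=-\Delta_g+V$ with real $V$. Two classes of potentials scale like the Laplacian: $L^{n/2}(M)$ and the Kato class $\K(M)$, defined in Section 2. For $V$ in their intersection, Sogge's $L^p(M)$ bounds were proved by Blair--Sire--Sogge \cite{BSS}; see also \cite{BHSS,Cu}. Blair--Park \cite{BP,BP2} obtained restriction estimates in codimensions one and two. Huang--Wang--Zhang \cite[Theorem 1.1]{HWZ} treated all codimensions for $V\in L^{n/2}\cap\K$, with a possible extra logarithm when $n\ge5$, $k>n/2$ and $p<2.3$. We remove this logarithm, and we determine when each of the two hypotheses on $V$ can be dropped.

\subsection{Main results}
Let $\Hl$ be the span of the eigenfunctions of $H_V$ with eigenvalues in $[\la^2,(\la+1)^2]$.

\begin{theorem}\label{main}
Let $2\le p\le\infty$ and assume one of the following:
\begin{enumerate}
\item[(a)] $V\in L^{n/2}(M)\cap\K(M)$;
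\item[(b)] $V\in L^{n/2}(M)$, $n\ge3$ and $p<\infty$;
\item[(c)] $V\in\K(M)$ and $n=3$.
\end{enumerate}
Then for every $\Sigma$,
\begin{equation}\label{goal}
\|u\|_{L^p(\Sigma)}\ls\Lambda\|u\|_{L^2(M)},\qquad u\in\Hl,\ \la\ge2.
\end{equation}
\end{theorem}

In (b) the restriction is a Sobolev trace. The exponent $p=\infty$ must be excluded there, since eigenfunctions can be unbounded \cite[Section 1]{BSS}. As $\K\subset L^1$, cases (a) and (c) cover all Kato potentials for $n\le3$.

For a general Kato potential and $H_Ve_\la=\la^2e_\la$, the Gaussian heat kernel bound \cite{St} at time $\la^{-2}$ gives
\begin{equation}\label{triv}
\|e_\la\|_{L^p(\Sigma)}\ls\la^{\frac n2-\frac kp}\|e_\la\|_{L^2(M)}.
\end{equation}
This exponent exceeds $\delta(k,p)$ by at least $1/4$. From dimension four on, it cannot be lowered.

\begin{theorem}\label{counter}
Let $(M,g)$ be any closed manifold of dimension $n\ge4$, let $x_0\in M$ and $\kappa>0$. There is a potential $V\ge0$, smooth away from $x_0$, with
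\[
V\in\K(M),\qquad\|V\|_\K<\kappa,\qquad V\in L^q(M)\ \text{ for all }q<n/2,
\]
and with the following property. For every $\Sigma$ containing $x_0$ there is a sequence of $L^2$-normalized eigenfunctions $e_\la$ of $H_V$, $\la\to\infty$, such that
\[
\|e_\la\|_{L^p(\Sigma)}\ge\la^{\frac n2-\frac kp-o(1)},\qquad2\le p\le\infty.
\]
The same holds for $\Sigma=M$ and $k=n$.
\end{theorem}

So for $n\ge4$ the Kato condition implies neither \eqref{goal} for any $(k,p)$, nor Sogge's bound for any $p>2$. We do not determine the optimal size of the factor $\la^{-o(1)}$.

Most of Theorem \ref{main} follows from a comparison that uses no geometry of $\Sigma$. For a finite Borel measure $\mu$ on $M$, put
\[
A=\sup_{0\le\tau\le2\la}\|\one_{[\tau,\tau+1]}(P)\|_{L^2(M)\to L^p(\mu)}.
\]

\begin{theorem}\label{transfer}
The estimate
\[
\|u\|_{L^p(\mu)}\ls A\|u\|_{L^2(M)},\qquad u\in\Hl,\ \la\ge2,
\]
holds in case \textup{(a)} for every $\mu$, in case \textup{(b)} for the volume measure of $\Sigma$ or of $M$, and in case \textup{(c)} for every $\mu$ if $p>2$.
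\end{theorem}

Under (a) or (b), the refinements of \eqref{bgt} for unit windows therefore pass to $H_V$. For example, let $\Sigma$ be a hypersurface with definite second fundamental form and $2\le p\le\frac{2n}{n-1}$. The free bound is then $\la^{\frac{n-1}3-\frac{2n-3}{3p}}$ \cite{BGT,Hu,HT}, so \cite[Theorem 5.1]{HWZ} holds without loss. Also, for $k\le n-3$, \eqref{goal} and the Cauchy--Schwarz inequality give $|\int_\Sigma e_\la\,d\sigma|\ls\la^{\frac{n-k-1}2}\|e_\la\|_2$. This covers all cases in which \cite[Theorem 1.4]{HWZ} loses a logarithm.

\subsection{Proof methods}
As in \cite{BSS,BHSS,HWZ}, we treat $Vu$ as a source term and absorb the part of it that acts at distance $O(\la^{-1})$. We do this in a norm built from a Peetre-type maximal function, which replaces the induction over foliations in \cite{HWZ}. The logarithm in \cite{HWZ} comes from the remaining part of the resolvent. Microlocally, this part is a triangular truncation of a smoothed spectral projector, so the argument of Christ--Kiselev \cite{CK} applies. Their lemma was used by Cuenin \cite{Cu} to pass from cluster bounds to $L^{q'}(M)\to L^q(M)$ resolvent bounds. For $n=3$ we also use that the Newton kernel dominates the resolvent kernel, as in Rodnianski--Schlag \cite{RS}.

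For Theorem \ref{counter} we trap a wave by weak scatterers placed along a planar lattice. If $\nu$ points of the dual lattice lie on a circle, the corresponding plane waves are in phase at each scatterer, and the potential acts $\nu$ times more strongly than its average. For $n\ge4$ the Kato norm needed for trapping is a power of a logarithm divided by $\nu$, which can be made small. Related lattice examples bound the Fourier decay of fractal measures in Luc\`a--Rogers \cite{LR} and, with a lattice in only some of the variables, in Du \cite{Du}. Reading off the potential from a prescribed solution is a classical device; compare Ionescu--Jerison \cite{IJ}. To pass from quasimodes to eigenfunctions we vary a parameter, in the spirit of Hassell \cite{Ha}.

\subsection{Paper structure}
Section 2 collects standard facts. Section 3 proves Theorems \ref{main} and \ref{transfer} in cases (a) and (b), and Section 4 treats case (c). Section 5 proves Theorem \ref{counter} and is independent of Sections 3 and 4.

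\subsection{Notations}
We write $d$ for the geodesic distance, $\jb t=1+|t|$, and $\Pi_j=\one_{[j,j+1)}(P)$ for integers $j\ge0$. Constants implicit in $\ls$ and $\approx$ never depend on $\la$. In Sections 2--4, an exponent $N$ may be taken arbitrarily large.

\section{Preliminary}
Let $\Gamma(r)=r^{2-n}$ for $n\ge3$ and $\Gamma(r)=\log(2+1/r)$ for $n=2$. Then $V\in\K(M)$ means that
\[
\lim_{r\to0}\sup_x\int_{B(x,r)}\Gamma(d(x,y))|V(y)|\,dy=0.
\]
This class is complete in the norm $\|V\|_\K=\sup_x\int_M\Gamma(d(x,y))|V(y)|\,dy$.

In all our cases $H_V$ is defined by its quadratic form on $H^1(M)$, is bounded below, and has discrete spectrum. Its eigenfunctions are continuous if $V\in\K$ (see \cite[Section 2]{BSS}). In case (b) they lie in $L^s$ for all $s<\infty$, by the Brezis--Kato theorem \cite{BK}. We shall write
\begin{equation}\label{split}
V=V_1+V_2,\qquad V_1=V\one_{\{|V|>L\}}.
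\end{equation}
As $L\to\infty$, $V_1\to0$ in whichever of $L^{n/2}$ and $\K$ contains $V$.

Sogge's estimates and the local Weyl law \cite[Chapters 4, 5]{So} give
\begin{equation}\label{sogge}
\|\Pi_j\|_{L^2\to L^\infty}\ls\jb j^{\frac{n-1}2},\qquad
\|\Pi_j\|_{L^2\to L^{2n/(n-2)}}\ls\jb j^{\frac12},\qquad
\one_{[0,\la]}(P)(x,x)\approx\la^n.
\end{equation}

Call an operator \emph{local} if its kernel is $O(\la^n\jb{\la d(x,y)}^{-N})$. If $b\in C_0^\infty(\R)$ is even or vanishes near $0$, then $b(P/\la)$ is a semiclassical pseudodifferential operator with symbol supported where $|\xi|_g\in\operatorname{supp}b$ \cite[Section 14.3]{Zw}. It is local, uniformly for $b$ in bounded sets.

In the next two lemmas $b\in C_0^\infty((0,\infty))$ is fixed and $t_0>0$ is small.

\begin{lemma}\label{causal}
Up to a kernel of size $O(\la^{-N})$, $b(P/\la)$ is a finite sum of local operators $\Psi$ with the following property. There is a Borel function $\ell:M\to\R$, whose level sets have measure zero, such that
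\[
|\Psi e^{-itP}(x,y)|\ls\la^n(1+\la|t|+\la d(x,y))^{-N}
\quad\text{if }|t|\le2t_0,\ \ t(\ell(x)-\ell(y))\le0.
\]
\end{lemma}

\begin{proof}
Partition the symbol into pieces, each supported in a chart and near a point $(\bar x,\bar\xi)$ with $\bar\xi\ne0$. By the Lax parametrix \cite[Chapter VIII]{Ta}, for the corresponding $\Psi$,
\begin{equation}\label{lax}
\begin{gathered}
\Psi e^{-itP}(x,y)=\la^n\int e^{i\la\varphi}a(t,x,y,\xi;\la)\,d\xi+O(\la^{-N}),\\
\varphi=(x-y)\cdot\xi-t|\xi|_{g(y)}+t^2\varphi_1(t,y,\xi).
\end{gathered}
\end{equation}
Here $\varphi_1$ is smooth and homogeneous of degree one in $\xi$. The amplitude is bounded in $C^\infty$ and supported where $(x,y,\xi)$ is near $(\bar x,\bar x,\bar\xi)$.

In the chart, let $\ell$ be a linear function with $\ell(\nabla_\xi|\xi|_{g(y)})\ge1$ on this support. Outside the chart take $\ell=d(\cdot,\bar x)$. If $t(\ell(x)-\ell(y))\le0$, then $|\ell(\nabla_\xi\varphi)|\ge|t|/2$. Since $\nabla_\xi\varphi=x-y+O(t)$, it follows that $|\nabla_\xi\varphi|\gs|t|+|x-y|$. All $\xi$-derivatives of $\varphi$ are $O(|t|+|x-y|)$, so integration by parts gives the bound.
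\end{proof}

The second lemma is the usual dyadic kernel formula; compare \cite[Lemma 5.1.3]{So} and \cite[Section 4]{HWZ}.

\begin{lemma}\label{dyadic}
Let $\la^{-1}\le\theta\le t_0$, and let $\eta$ lie in a bounded set of smooth functions supported in $\{\frac12\le|t|\le2\}$. The kernel of $K_\theta=\int\eta(t/\theta)e^{it(\la-P)}b(P/\la)\,dt$ is
\begin{equation}\label{kernel}
\la^{n-1}(\la\theta)^{-\frac{n-1}2}\sum_\pm e^{\pm i\la d(x,y)}a_\pm(x,y)+O\big(\la^{n-1}(\la\theta+\la d(x,y))^{-N}\big),
\end{equation}
where $a_\pm$ is supported in $\{d(x,y)\approx\theta\}$ and $|\partial^\gamma a_\pm|\ls\theta^{-|\gamma|}$.
\end{lemma}

\begin{proof}
Use \eqref{lax}. Unless $d(x,y)\approx\theta$, integrate by parts in $\xi$. If $d(x,y)\approx\theta$, put $t=\theta t'$ and apply stationary phase in $(t',\xi)$, with phase $(\varphi+t)/\theta$ and parameter $\la\theta$. The Hessian is within $O(\theta)$ of that of $-t'|\xi|_{g(y)}$, which is nondegenerate. At a critical point $t=\pm d(x,y)$, and $\varphi=0$ by homogeneity.
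\end{proof}

The analogous integral over $|t|\ls\la^{-1}$, with any bounded cutoff, is $\la^{-1}$ times a local operator. So it satisfies \eqref{kernel} with $\theta\approx\la^{-1}$ and $a_\pm=0$.

\section{Main argument}
Constants are eigenfunctions of $P$, so $\|1\|_{L^p(\mu)}\ls A$. For bounded $\la$ the spaces $\Hl$ lie in a fixed finite-dimensional space, and we may therefore assume that $\la$ is large.

\subsection{A maximal norm}
Let $s=\infty$ in cases (a) and (c), and $s=n^2p$ in case (b). Define
\[
[f]_y=\la^{n/s}\|f\|_{L^s(B(y,1/\la))},\qquad
f^*(x)=\sup_{y\in M}\frac{[f]_y}{\jb{\la d(x,y)}^{2n+2}},\qquad
\|f\|_X=\|f^*\|_{L^p(\mu)}.
\]
If $T$ is local, then $(Tf)^*\ls f^*$, as one sees by summing over a boundedly overlapping cover by balls of radius $1/\la$. Since $s\ge p$, functions with disjoint supports satisfy
\begin{equation}\label{disjoint}
\Big\|\sum f_i\Big\|_X\le\Big(\sum\|f_i\|_X^p\Big)^{1/p}.
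\end{equation}
Here and below the usual modifications are made when $p=\infty$.

\begin{lemma}\label{thick}
We have $\|\Pi_j\|_{L^2\to X}\ls A$ for $j\le3\la/2$, and $\|\Pi_j\|_{L^2\to X}\ls A\jb j^{n/2}$ for all $j$. Moreover,
\begin{equation}\label{ball}
\|\one_{B(y,1/\la)}\|_{L^p(\mu)}\ls A\la^{\frac{1-n}2},\qquad y\in M.
\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality we may take $s=\infty$. The second bound follows from \eqref{sogge} and $\|1\|_{L^p(\mu)}\ls A$.

Let $j\le3\la/2$, $f=\Pi_jf$ and $\|f\|_2\le1$. Restricting $\mu$ to a subset does not increase $A$. We may thus assume that $\mu$ is supported in $\{|x|\le1\}$, in a chart containing $\{|x|\le5\}$. Let $\zeta\in C_0^\infty(\{|x|<2\})$ equal one on $\{|x|\le1\}$. For $|v|\le2$ and $|\gamma|\le n$, set
\[
F(x)=\zeta(x)\la^{-|\gamma|}(\partial^\gamma f)(x+v).
\]
This has the form $(Df)(\cdot+v)$, where $D=\sum c_\alpha\jb j^{-|\alpha|}\partial^\alpha$ has coefficients bounded in $C^\infty$ and supported in $\{|x-v|\le2\}$. By elliptic regularity, any function of this form has $L^2$ norm $O(1)$. Translation by $v$ changes $\Delta_g$ by $|v|D_2$, where $D_2$ has order two and coefficients bounded in $C^\infty$. Hence
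\[
(\Delta_g+j^2)\big[(Df)(\cdot+v)\big]=\big[D(\Delta_g+j^2)f+[\Delta_g,D]f+|v|D_2Df\big](\cdot+v).
\]
The right side is $\jb j\jb{\la v}$ times a sum of three functions of the same form. Iterating $n+1$ times and using the spectral theorem, we obtain
\[
\|\Pi_iF\|_2\ls\jb{\la v}^{n+1}\jb{i-j}^{-n-1}.
\]
Also $\|\Pi_i\|_{L^2\to L^p(\mu)}\ls A\jb{i-j}^{n/2}$. For $i\le2\la$ this holds by the definition of $A$, and for $i>2\la$ by \eqref{sogge}, as then $i-j\ge i/4$. Summing in $i$ gives $\|F\|_{L^p(\mu)}\ls A\jb{\la v}^{n+1}$.

The embedding $W^{n,1}\subset L^\infty$ on balls of radius $1/\la$ shows that, for $|x|\le1$,
\[
f^*(x)\ls\sum_{|\gamma|\le n}\la^n\int_{|v|\le2}\frac{|\la^{-|\gamma|}\partial^\gamma f(x+v)|}{\jb{\la v}^{2n+2}}\,dv+\la^{-2n-2}\|f\|_\infty.
\]
Minkowski's inequality now gives $\|f\|_X\ls A$.

For \eqref{ball}, take $f=\one_{[0,\la]}(P)(\cdot,y)$. On $B(y,1/\la)$ we have $f^*\gs f(y)=\|f\|_2^2\approx\la^n$. On the other hand, the first bound gives $\|f\|_X\ls A\la^{1/2}\|f\|_2$.
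\end{proof}

\subsection{Reduction to a resolvent estimate}
Fix $\beta\in C_0^\infty((\frac12,\frac32))$ equal to one near $1$, and let $b(\tau)=\beta(\tau)/(1+\tau)$. Fix $\rho\in C_0^\infty((-t_0,t_0))$ equal to one near $0$, and let
\[
r(\tau)=i\int_0^\infty\rho(t)e^{-it\tau}dt.
\]
Integration by parts gives $\tau r(\tau)=1-\psi(\tau)$ with $\psi$ Schwartz. In particular $|r(\tau)|\ls\jb\tau^{-1}$. Put
\[
G=\la^{-1}b(P/\la)\,r(P-\la),\qquad G_0=\frac{1-\beta(P/\la)}{P^2-\la^2},
\]
so that
\begin{equation}\label{identity}
I=\psi(P-\la)\beta(P/\la)+(G+G_0)(P^2-\la^2).
\end{equation}
By Lemma \ref{thick} and the Cauchy--Schwarz inequality in $j$,
\begin{equation}\label{easy}
\|\psi(P-\la)\beta(P/\la)\|_{L^2\to X}+\la\|G\|_{L^2\to X}\ls A.
\end{equation}
Until the end of Section 4, $u$ ranges over the $L^2$-unit vectors of $\Hl$. Let $A_V=\sup_u\|u\|_X$. It is finite, since $\Hl$ is a finite-dimensional subspace of $L^s$.

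\begin{lemma}\label{reduce}
For large $\la$ we have $A_V\ls A+\sup_u\|G(Vu)\|_X$.
\end{lemma}

\begin{proof}
Write $G_0=\sum_{i\ge0}(2^i\la)^{-2}b_i(P/2^i\la)$, with $b_i$ even and bounded in $C_0^\infty$. Summing the kernel bounds gives
\[
|G_0(x,y)|\ls\Gamma(d(x,y))\jb{\la d(x,y)}^{-N}.
\]
It follows that, uniformly in $y,y'$ as $\la\to\infty$,
\[
\big[G_0(\one_{B(y',1/\la)}Vf)\big]_y\le o(1)\jb{\la d(y,y')}^{-N}[f]_{y'}.
\]
For $s=\infty$ this is the Kato condition. In case (b) it follows from H\"older's inequality and the Hardy--Littlewood--Sobolev inequality, because $\frac n{n-2}<s<\infty$ and $\sup_{y'}\|V\|_{L^{n/2}(B(y',1/\la))}\to0$. Summing over a cover, we get $(G_0(Vf))^*\le o(1)f^*$. The same argument applies with the constant $\la$ in place of $V$.

The function $w=(H_V-\la^2)u$ lies in $\Hl$ and has $\|w\|_2\le3\la$. Thus $\|w\|_X\le3\la A_V$. Since $(P^2-\la^2)u=w-Vu$, \eqref{identity} and \eqref{easy} give
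\[
\|u\|_X\le CA+\|G(Vu)\|_X+o(1)A_V.
\]
Take the supremum over $u$ and absorb the last term.
\end{proof}

\subsection{The resolvent estimate}
Let $Y$ be a weighted $L^a$ space on $(M,dx)$ such that
\begin{equation}\label{Y}
\|\Pi_jF\|_2\ls\jb j^{1/2}\|F\|_Y,\qquad\|F\|_{L^1(B(y,1/\la))}\ls\la^{1-\frac n2}\|F\|_Y.
\end{equation}

\begin{proposition}\label{res}
If $1\le a<p$, then $\|G\|_{Y\to X}\ls\la^{-1/2}A$.
\end{proposition}

\begin{proof}
We first show that every local operator $T$ satisfies
\begin{equation}\label{localY}
\|T\|_{Y\to X}\ls\la^{3/2}A.
\end{equation}
Partition $M$ into sets $Q_i\subset B(y_i,1/\la)$, with $\{y_i\}$ a $1/\la$-separated set. On $Q_{i'}$,
\[
(TF)^*\ls\la^n\sum_i\jb{\la d(y_i,y_{i'})}^{-2n-2}\|F\|_{L^1(Q_i)}.
\]
The matrix appearing here is bounded on $\ell^p$. So \eqref{ball} and \eqref{Y} give
\[
\|TF\|_X\ls\la^n\cdot A\la^{\frac{1-n}2}\cdot\la^{1-\frac n2}\Big(\sum_i\|\one_{Q_i}F\|_Y^p\Big)^{1/p}\le\la^{3/2}A\|F\|_Y.
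\]

It now suffices to prove $\|\Psi r(P-\la)\|_{Y\to X}\ls\la^{1/2}A$ for each $\Psi$ in Lemma \ref{causal}. Let
\[
S=\int_\R\rho(t)e^{it\la}\Psi e^{-itP}dt=\Psi\hat\rho(P-\la).
\]
Since $\Psi$ is bounded on $X$, Lemma \ref{thick} and \eqref{Y} give
\[
\|S\|_{Y\to X}\ls\sum_j\|\Pi_j\|_{L^2\to X}\jb{j-\la}^{-N}\jb j^{1/2}\ls\la^{1/2}A.
\]
Let $S^+$ have kernel $\one_{\{\ell(y)<\ell(x)\}}S(x,y)$. The kernel of $-i\Psi r(P-\la)-S^+$ is
\[
\Big(\one_{\{\ell(y)\ge\ell(x)\}}\int_0^\infty-\ \one_{\{\ell(y)<\ell(x)\}}\int_{-\infty}^0\Big)\rho(t)e^{it\la}\Psi e^{-itP}(x,y)\,dt.
\]
By Lemma \ref{causal} this is $\la^{-1}$ times a local kernel, and \eqref{localY} gives the required bound for it.

It remains to show $\|S^+\|_{Y\to X}\ls\|S\|_{Y\to X}$. We follow \cite{CK}. Let $\|F\|_Y=1$ and $\Phi(x)=\|\one_{\{\ell<\ell(x)\}}F\|_Y^a$. The level sets of $\ell$ are null. Hence $\Phi$ is uniformly distributed on $[0,1]$ under the probability measure $\Omega\mapsto\|\one_\Omega F\|_Y^a$, and $\{\ell<\ell(x)\}$ agrees with $\{\Phi<\Phi(x)\}$ up to a null set of that measure. Writing $J^-,J^+$ for the left and right halves of a dyadic interval $J\subset[0,1]$, we get
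\[
S^+F=\sum_{i\ge0}\sum_{|J|=2^{-i}}\one_{\{\Phi\in J^+\}}S(\one_{\{\Phi\in J^-\}}F).
\]
By \eqref{disjoint}, the inner sum has $X$ norm at most $2^{i/p-i/a}\|S\|_{Y\to X}$. This is summable because $a<p$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{transfer} in cases (a) and (b)}
Let $q=\frac{2n}{n-2}$, $a=q'<2$ and $Y=L^a(M)$. Then \eqref{Y} follows from \eqref{sogge} and H\"older's inequality.

We first recover the bound $\|u\|_q\ls\la^{1/2}$ of \cite{BSS,BHSS}. Apply the results above with $\mu=dx$ and $p=q$. Then $A\ls\la^{1/2}$ and $\|u\|_q\ls A_V$. By \eqref{split}, \eqref{easy}, Lemma \ref{reduce} and Proposition \ref{res},
\[
A_V\ls\la^{1/2}+\|V_1\|_{n/2}A_V+\la^{-1/2}L.
\]
Fixing $L$ large gives $\|u\|_q\ls\la^{1/2}$. Therefore $\|Vu\|_Y\ls\la^{1/2}$.

For general $\mu$ and $p\ge2$, Lemma \ref{reduce} and Proposition \ref{res} now give $A_V\ls A$. In case (a), $u$ is continuous and $|u|\le u^*$, so Theorem \ref{transfer} follows.

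In case (b), let $\mu=\sigma$, where we allow $\Sigma=M$. Put $\frac1{s_1}=\frac1s+\frac2n$. Our choice of $s$ ensures that $s_1>1$, $0<n-2s_1<k$ and $p\le ks_1/(n-2s_1)$. So functions in $W^{2,s_1}$ have traces in $L^p(\Sigma)$ \cite[Theorem 4.12]{AF}. Apply this and interior elliptic regularity at scale $1/\la$. Since $\Delta_gu=(V-\la^2)u-w$, we get for $y\in\Sigma$
\[
\la^{k/p}\|u\|_{L^p(\Sigma\cap B(y,1/2\la))}
\ls[u]_y+\la^{n/s}\|\Delta_gu\|_{L^{s_1}(B(y,1/\la))}\ls[u]_y+\la^{-2}[w]_y.
\]
As $\sigma(B(y,1/\la))\approx\la^{-k}$, summing $p$-th powers over a cover of $\Sigma$ gives
\[
\|u\|_{L^p(\Sigma)}\ls\|u\|_X+\la^{-2}\|w\|_X\ls A.
\]
In both cases Theorem \ref{main} follows, because $A\ls\Lambda$ by \eqref{bgt}.\qed

\section{Kato potentials in dimension three}
We now treat case (c). Take $a=2$ and $\|F\|_Y^2=\int|F|^2|V|^{-1}dx$, for $F$ vanishing where $V$ does.

Split the integral defining $r$ by a smooth dyadic partition of unity. This gives $G=\la^{-1}\sum_\theta K_\theta$, summed over $\theta=2^{-i}t_0\ge2/\la$, where the last piece contains all remaining times. By \eqref{kernel},
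\begin{equation}\label{newton}
|G(x,y)|\ls\Gamma_\la(x,y):=\la\jb{\la d(x,y)}^{-1}\le d(x,y)^{-1}.
\end{equation}
Next fix a Schwartz function $\chi\ge\one_{[0,1]}$ with $\operatorname{supp}\hat\chi\subset[-1,1]$, and $\tilde b\in C_0^\infty((0,\infty))$ with $\tilde b\ge\one_{[1,2]}$. For $\tau^{-1}\le\theta\le t_0$, Fourier inversion and the same splitting give
\begin{equation}\label{window}
\one_{[\tau,\tau+1/\theta]}(P)\le\chi(\theta(P-\tau))\tilde b(P/\tau)=\theta^{-1}\sum_{\tau^{-1}\le\theta'\le\theta}\tilde K_{\theta'}.
\end{equation}
The sum is dyadic, and $\tilde K_{\theta'}$ satisfies \eqref{kernel} with $(\tau,\theta')$ in place of $(\la,\theta)$.

\subsection{The case $p>2$}
For $\theta=t_0$, the right side of \eqref{window} has kernel $O(\tau/d(x,y))$. By Schur's test, the kernel $1/d(x,y)$ defines an operator of norm at most $\|V\|_\K$ on $L^2(|V|dx)$. So a $TT^*$ argument gives
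\[
\|\Pi_j\|_{L^2\to L^2(|V|dx)}\ls\jb j^{1/2},
\]
the case of bounded $j$ being trivial. By duality this is the first bound in \eqref{Y}. The second holds because $\int_{B(y,1/\la)}|V|\le\la^{-1}\|V\|_\K$.

We have $\Gamma_\la(x',y)\le\jb{\la d(x,x')}\Gamma_\la(x,y)$. Thus \eqref{newton} implies $(GF)^*(x)\ls\int\Gamma_\la(x,y)|F(y)|\,dy$. When $p=2$, the Cauchy--Schwarz inequality then gives, for $V'=V$ or $V'=V_1$,
\begin{equation}\label{schur}
\|G(V'u)\|_X^2\ls\|V'\|_\K\Big(\sup_y\int\Gamma_\la(x,y)\,d\mu(x)\Big)\int|V||u|^2dx.
\end{equation}
Apply Lemma \ref{reduce} with $p=2$ and $\mu=|V|dx$. Here $A\ls\la^{1/2}$ and $\int|V||u|^2\le A_V^2$, so
\[
A_V\ls\la^{1/2}+(\|V_1\|_\K\|V\|_\K)^{1/2}A_V+\la^{-1/2}L.
\]
Fixing $L$ large, we conclude that
\begin{equation}\label{Vu}
\|Vu\|_Y^2=\int|V||u|^2dx\ls\la.
\end{equation}
For $p>2$ and any $\mu$, Lemma \ref{reduce}, Proposition \ref{res} and \eqref{Vu} give $\|u\|_{L^p(\mu)}\le A_V\ls A$. This completes Theorem \ref{transfer}.

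For Theorem \ref{main} only $p=2$ remains. By Lemma \ref{reduce} we must show that $\|G(Vu)\|_X\ls\Lambda$ when $\mu=\sigma$.

\subsection{Curves}
If $k=1$, then $\int\Gamma_\la(x,y)\,d\sigma(x)\ls\log\la$. By \eqref{schur} and \eqref{Vu}, $\|G(Vu)\|_X\ls(\la\log\la)^{1/2}=\Lambda$.

\subsection{Surfaces}
If $k=2$, then $\Lambda=\la^{1/4}$. By \eqref{Vu} it suffices to prove $\|G\|_{Y\to X}\ls\la^{-1/4}$. We may work in a chart in which $\Sigma\subset\{x_3=0,\ |x'|\le1\}$. For $|c|\le1$ let $\Sigma_c=\{x_3=c,\ |x'|\le2\}$.

The function $f=GF$ has frequencies at most $3\la/2$, so a local operator reproduces it. Hence $f^*(x)^2\ls\la^3\int\jb{\la d(x,y)}^{-16}|f(y)|^2dy$, and integration over $\Sigma$ gives
\[
\|GF\|_X\ls\sup_{|c|\le1}\|GF\|_{L^2(\Sigma_c)}+\|GF\|_{L^2(M)}.
\]
By \eqref{Y}, the last term is $O(\la^{-1/2}\|F\|_Y)$.

For $\tau\approx\la$, we estimate the kernel of $\tilde K_{\theta'}$ as an operator on $L^2(\Sigma_c)$, as in \cite{BGT}. Cut $\Sigma_c$ into patches of diameter $\theta'$; the main term of \eqref{kernel} couples each to boundedly many others. After rescaling, the phase $d/\theta'$ is $C^\infty$-close to the distance function of a Euclidean plane, provided $t_0$ is small. The mixed Hessian of that function has rank one. Freeze one variable on each side and apply H\"ormander's $L^2$ theorem \cite[Theorem 2.1.1]{So}. The resulting norm is
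\[
\ls\tau^2(\tau\theta')^{-1}\cdot(\theta')^2(\tau\theta')^{-1/2}=(\tau\theta')^{1/2},
\]
uniformly in $c$. The error term in \eqref{kernel} contributes $O(1)$ by Schur's test. So \eqref{window} and \eqref{Y} give, for $\tau\in[\la/2,3\la/2]$ and $2/\la\le\theta\le t_0$,
\[
\|\one_{[\tau,\tau+1/\theta]}(P)\|_{L^2\to L^2(\Sigma_c)}\ls(\la/\theta)^{1/4},\qquad
\|\one_{[\tau,\tau+1/\theta]}(P)\|_{Y\to L^2}\ls(\la/\theta)^{1/2}.
\]
The operator $K_\theta$ is a function of $P$. Its symbol is supported in $[\la/2,3\la/2]$ and is $O(\theta\jb{\theta(\tau-\la)}^{-2})$. Summing over windows of length $1/\theta$ and then over $\theta$, we find
\[
\|G\|_{Y\to L^2(\Sigma_c)}\ls\la^{-1}\sum_\theta\theta(\la/\theta)^{3/4}\ls\la^{-1/4}.
\]
This completes the proof of Theorem \ref{main}.\qed

\section{Kato potentials in higher dimensions}
In this section $n\ge4$.

\subsection{A trapped quasimode}
\begin{proposition}\label{quasi}
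Let $U\in C^\infty(M)$ be real and $0<\eps<\frac1{10}$. Along a sequence $\la\to\infty$ there are real functions $W,v\in C_0^\infty(B(x_0,\la^{\eps-1}))$ such that
\begin{gather*}
0\le W\le\la^2,\qquad\|W\|_\K\to0,\qquad\|(H_{U+W}-\la^2)v\|_2\le\la^{-n^2},\\
\|v\|_2=1,\qquad|\nabla v|\ls\la^{\frac n2+2},\qquad v\ge\la^{(1-\eps)n/2}\ \text{ on }B(x_0,1/\la).
\end{gather*}
\end{proposition}

\begin{proof}
\textbf{Step 1: parameters.}
Fix distinct primes $p_1,\dots,p_{14}\equiv1\pmod4$, and let $N=(p_1\cdots p_{14})^l$ with $l\to\infty$. By the two-squares formula,
\[
\nu:=\#\{m\in\Z^2:|m|^2=N\}=4(l+1)^{14}\approx(\log N)^{14}.
\]
Put
\begin{gather*}
T=\lceil(\log N)^2\rceil,\qquad R_1=N^3,\qquad R_2=T^2N,\\
E=N+N^{-2},\qquad h=N^{-6/\eps},\qquad\la=\sqrt E/h.
\end{gather*}
Write normal coordinates at $x_0$ as $hx$, where $x=(y,z)\in\R^2\times\R^{n-2}$. Then
\[
h^2(\Delta_g-U+\la^2)=\Delta_x+E+\sum_{|\gamma|\le2}a_\gamma(hx,h)\partial_x^\gamma,
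\]
with fixed real smooth functions $a_\gamma$ vanishing at $(0,0)$. Let $\mathcal R$ be the last sum with each $a_\gamma$ replaced by its Taylor polynomial of degree $J$ at $(0,0)$. The integer $J$ will depend only on $n$ and $\eps$. For complex $|x|\le N^4$, the coefficients of $\mathcal R$ are $O(N^{-10})$. For real $|x|\le N^4$, they differ from the true coefficients by $O(N^{-10J})$.

\textbf{Step 2: solving for each lattice frequency.}
Let $\omega=(y/R_1,z/R_2)$ and $\phi=e^{-|\omega|^2}$. For $m\in\Z^2$ put $d_m=E-|m|^2$. Then $d_m=N^{-2}$ if $|m|^2=N$, and $|d_m|\ge\frac12$ otherwise. Considering $|m|^2\le2N$ and $|m|^2>2N$ separately, we see that
\begin{equation}\label{dm}
1\le N^2|d_m|,\qquad|m|\ls N^{5/2}|d_m|,\qquad\jb m^2\ls N^3|d_m|.
\end{equation}
Define a second order operator $\mathcal L_m$ in $\omega$, with polynomial coefficients, by
\[
(\Delta_x+E+\mathcal R)(e^{im\cdot y}\phi f)=d_me^{im\cdot y}\phi\,(1-\mathcal L_m)f.
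\]
If $(\mathcal D',\mathcal D'')=\nabla_\omega-2\omega$ is split according to $\R^2\times\R^{n-2}$, then
\[
-d_m\mathcal L_m=2iR_1^{-1}m\cdot\mathcal D'+R_1^{-2}\mathcal D'\cdot\mathcal D'+R_2^{-2}\mathcal D''\cdot\mathcal D''+\mathcal R_m,
\]
where $\mathcal R_m$ is the conjugate of $\mathcal R$ by $e^{im\cdot y}\phi$. On the complex polydisc $\max_i|\omega_i|\le2T$, the coefficients on the right are
\[
O\big(|m|TN^{-3}+T^{-2}N^{-2}+\jb m^2N^{-10}\big).
\]
By \eqref{dm}, the coefficients of $\mathcal L_m$ are $O(T^{-2})$ there, uniformly in $m$.

Apply Cauchy's estimates, shrinking the radius by one at each step. This gives $|\mathcal L_m^j1|\le(CT^{-2})^j$ on the polydisc of radius $2T-j$, for $0\le j\le T$. Hence the polynomials $f_m=\sum_{0\le j<T}\mathcal L_m^j1$ satisfy, on the real set $\Omega=\{|\omega|\le T\}$,
\begin{equation}\label{fm}
\|f_m-1\|_{C^2(\Omega)}\ls T^{-2},\qquad|(1-\mathcal L_m)f_m-1|\le e^{-T}.
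\end{equation}
Since $\mathcal R$ is real, $f_{-m}=\overline{f_m}$ on $\Omega$.

\textbf{Step 3: the potential.}
Fix a radial $\eta_0\ge0$ in $C_0^\infty(\{y\in\R^2:|y|<1\})$ with integral one, and let
\[
\eta(y)=4\pi^2N\sum_{m\in\Z^2}\eta_0\big(\sqrt N(y-2\pi m)\big)=\sum_{m\in\Z^2}c_me^{im\cdot y},\qquad c_m=\hat\eta_0(m/\sqrt N).
\]
Then $\eta$ has mean one, $0\le\eta\ls N$, and $\sum|c_m|\jb m^j\ls N^{1+j/2}$ for $j=0,1,2$. On $\Omega$ define the real smooth function
\[
u=\phi\sum_{m\in\Z^2}\frac{c_m}{d_m}e^{im\cdot y}f_m.
\]
By \eqref{fm},
\begin{equation}\label{u}
(\Delta_x+E+\mathcal R)u=\eta\phi+O(Ne^{-T}),\qquad|\partial_x^\gamma u|\ls N^4\phi\quad(|\gamma|\le2).
\end{equation}
The terms with $|m|^2\ne N$ contribute $O(N\phi)$ to $u$. If $|m|^2=N$, then $c_m\ge\cos1$. If in addition $y$ is within $N^{-1/2}$ of $2\pi\Z^2$, then $\cos(m\cdot y)\ge\cos1$. As $\cos^21>\frac14$, we obtain on $\Omega$, for large $N$,
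\begin{equation}\label{positive}
|u|\ls\nu N^2,\qquad\text{and}\qquad u\ge\tfrac14\nu N^2\phi\quad\text{if }\operatorname{dist}(y,2\pi\Z^2)\le N^{-1/2}.
\end{equation}

Let $\zeta=\zeta_0(\omega/T)$, where $0\le\zeta_0\le1$ is a fixed cutoff, supported in the open unit ball and equal to one on the ball of radius $\frac12$. By \eqref{positive}, $u>0$ on the support of $\zeta\eta$. We may therefore define smooth functions
\[
v_0=\zeta u,\qquad W_0=\zeta\eta\phi/u,
\]
with $W_0=0$ off that support. Moreover,
\begin{equation}\label{W}
0\le W_0\le\frac{4\eta(y)}{\nu N^2}\one_\Omega.
\end{equation}
Since $\phi\le e^{-T^2/4}$ where $\zeta\ne1$, \eqref{u} gives
\[
(\Delta_x+E+\mathcal R-W_0)v_0=\zeta(1-\zeta)\eta\phi+[\Delta_x+\mathcal R,\zeta]u+O(Ne^{-T})=O(N^4e^{-T}).
\]

Regard these as functions on $M$, and put $W=h^{-2}W_0$ and $v=v_0/\|v_0\|_{L^2(M)}$. They are supported in a ball of radius $hN^4=o(\la^{\eps-1})$, and $0\le W\le\la^2$. On $B(x_0,1/\la)$ we have $|x|\le N^{-1/2}$, so $v_0\gs\nu N^2\gs\|v_0\|_\infty$ there. With the bound on the support, this gives the lower bound for $v$. It also gives $\|v_0\|_{L^2(M)}\gs\la^{-n/2}$. Hence $|\nabla v|\ls\la^{n/2}h^{-1}N^4\le\la^{n/2+2}$, and
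\[
\|(H_{U+W}-\la^2)v\|_2\ls\la^{\frac n2+2}N^4(e^{-T}+N^{-10J}).
\]
Now $\la$ is comparable to a fixed power of $N$, while $e^{-T}\le N^{-\log N}$. So the right side is $o(\la^{-n^2})$ once $J$ is fixed large enough.

\textbf{Step 4: the Kato norm.}
By scaling, it suffices to bound the Euclidean Kato norm of $W_0$. Let $Z=TR_2=T^3N$. For $\varrho>0$ and $z'\in\R^{n-2}$,
\[
\int_{|z|\le Z}(\varrho^2+|z-z'|^2)^{\frac{2-n}2}dz\ls\log(1+Z^2/\varrho^2).
\]
Indeed, the integral is $O(1+\log(Z/\varrho))$ for $\varrho\le Z$. For $\varrho\ge Z$ it is $O((Z/\varrho)^{n-2})$, and here we use $n\ge4$. By \eqref{W},
\[
\|W\|_\K\ls\frac1{\nu N^2}\sup_{y'}\int_{|y|\le TR_1}\eta(y)\log\Big(1+\frac{Z^2}{|y-y'|^2}\Big)dy.
\]
The region $|y-y'|\le20$ contributes $O(N\log N)$ to the integral, as $\eta\ls N$. The rest contributes $O(Z^2\log N)$, as $\eta$ has mass $4\pi^2$ in each period cell. Thus
\[
\|W\|_\K\ls\frac{T^6\log N}\nu\ls\frac1{\log N}.\qedhere
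\]
\end{proof}

\subsection{From quasimodes to eigenfunctions}
For $0\le V\in\K$, the heat kernel of $H_V$ is nonnegative and dominated by that of $-\Delta_g$. Taking time $\la^{-2}$ gives, uniformly in such $V$,
\begin{equation}\label{weyl}
\one_{[0,2\la^2]}(H_V)(x,x)\ls\la^n.
\end{equation}
Call such a potential \emph{$(\la,\eps)$-concentrating} if there is a closed interval $I\subset[\la^2-1,\la^2+2]$, whose endpoints are not eigenvalues, with
\[
\operatorname{rank}\one_I(H_V)<\la^{2n\eps},\qquad\inf_{x\in B(x_0,1/\la)}\one_I(H_V)(x,x)>\la^{n-2n\eps}.
\]

\begin{lemma}\label{conc}
In Proposition \ref{quasi} let $U\ge0$. Let $\chi\in C_0^\infty(B(x_0,2\la^{\eps-1}))$ satisfy $0\le\chi\le1$ and equal one on $B(x_0,\la^{\eps-1})$. If $\la$ is large, then $U+W+t\chi$ is $(\la,\eps)$-concentrating for some $t\in[0,1]$.
\end{lemma}

\begin{proof}
Let $H(t)=H_{U+W+t\chi}$ and $I_t=\{\tau:|\tau-\la^2-t|\le\la^{-n-1}\}$. By Rellich's theorem \cite[Theorem VII.3.9]{Ka}, $H(t)$ has an orthonormal eigenbasis $e_j(t)$ and eigenvalues $E_j(t)$ that are analytic in $t$. They satisfy
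\[
E_j'(t)=\int\chi|e_j(t)|^2dx\in[0,1].
\]
Thus $E_j(t)-t$ is nonincreasing. So the set of $t$ for which $E_j(t)\in I_t$ and $E_j'(t)\le\frac12$ has measure at most $4\la^{-n-1}$. This set is empty unless $E_j(0)\le2\la^2$, which by \eqref{weyl} leaves $O(\la^n)$ indices. We can therefore fix $t\in[0,1]$ such that $\int\chi|e_j(t)|^2>\frac12$ whenever $E_j(t)\in I_t$.

Let $Q=\one_{I_t}(H(t))$. By \eqref{weyl},
\[
\operatorname{rank}Q\le2\int\chi(x)Q(x,x)\,dx\ls\la^{n\eps}.
\]
Since $\chi v=v$, we have $\|(H(t)-\la^2-t)v\|_2\le\la^{-n^2}$, and hence
\begin{equation}\label{close}
\|v-Qv\|_2\le\la^{n+1-n^2}.
\end{equation}
By \eqref{weyl} and $W\le\la^2$, we have $\la^2\|Qv\|_\infty+\|\Delta_gQv\|_\infty\ls\la^{n/2+2}$. Elliptic regularity then gives $|\nabla(v-Qv)|\ls\la^{n/2+2}$. If $|v-Qv|\ge1$ at some point, it follows that $\|v-Qv\|_2\gs\la^{-n^2/4-n}$. For $n\ge4$ this contradicts \eqref{close}. So on $B(x_0,1/\la)$,
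\[
Q(x,x)\ge|Qv(x)|^2\ge\tfrac14\la^{n-n\eps}.
\]
Take for $I$ a slight enlargement of $I_t$ that contains no new eigenvalues.
\end{proof}

\begin{lemma}\label{open}
For fixed $\la$ and $\eps$, the $(\la,\eps)$-concentrating potentials form a relatively open subset of $\{V\in\K:V\ge0\}$.
\end{lemma}

\begin{proof}
By Duhamel's formula and domination of the heat kernels,
\[
\|e^{-H_V}-e^{-H_{V'}}\|_{L^\infty\to L^\infty}\le\Big\|\int_0^1e^{t\Delta_g}|V-V'|\,dt\Big\|_\infty\ls\|V-V'\|_\K.
\]
By symmetry and interpolation the same bound holds on $L^2$. The operators $e^{-H_V}:L^2\to L^\infty$ are uniformly bounded, so $V\mapsto e^{-2H_V}$ is continuous in the $L^2\to L^\infty$ norm.

Suppose the endpoints of $I$ are not eigenvalues of $H_V$. Then for $V'$ near $V$ the rank of $\one_I(H_{V'})$ is constant, and $\one_I(H_{V'})=e^{-2H_{V'}}\Phi(e^{-H_{V'}})$ for a fixed continuous function $\Phi$. So $\one_I(H_{V'})$ is continuous at $V$ in the $L^2\to L^\infty$ norm. Finally, $\one_I(H_{V'})(x,x)^{1/2}$ is the norm of the functional $f\mapsto(\one_I(H_{V'})f)(x)$ on $L^2$. It is therefore continuous at $V$, uniformly in $x$.
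\end{proof}

\subsection{Proof of Theorem \ref{counter}}
Let $\eps_i=1/(10+i)$ and $q_i=(1-2\eps_i)n/2$. Start with $U_0=0$ and $\kappa_0=\kappa$. Given a smooth $U_{i-1}\ge0$ and $\kappa_{i-1}>0$, apply Proposition \ref{quasi} and Lemma \ref{conc} with $U=U_{i-1}$, $\eps=\eps_i$ and a sufficiently large $\la_i\ge i$. We obtain a smooth $W_i=W+t\chi\ge0$, supported in $B(x_0,1/i)$, such that $U_i=U_{i-1}+W_i$ is $(\la_i,\eps_i)$-concentrating and
\[
\|W_i\|_\K\le\kappa_{i-1}/4,\qquad\|W_i\|_{q_i}\le C\la_i^{2-(1-\eps_i)n/q_i}\le2^{-i}.
\]
The last inequality can be arranged because the exponent is negative. By Lemma \ref{open}, choose $0<\kappa_i\le\kappa_{i-1}/2$ so that every nonnegative Kato potential within distance $\kappa_i$ of $U_i$ is $(\la_i,\eps_i)$-concentrating.

Let $V=\sum_{i\ge1}W_i$. The series converges in $\K$ and in every $L^q$ with $q<n/2$, and it is locally finite away from $x_0$. For every $i\ge0$ we have $\|V-U_i\|_\K\le\kappa_i/2$. Thus $\|V\|_\K<\kappa$, and $V$ is $(\la_i,\eps_i)$-concentrating for all $i\ge1$.

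Let $\Sigma\ni x_0$ have dimension $1\le k\le n$, and let $\Sigma_i=\Sigma\cap B(x_0,1/\la_i)$. Then $\sigma(\Sigma_i)\approx\la_i^{-k}$. Average the lower bound for $\one_I(H_V)(x,x)$ over $\Sigma_i$ and use the bound on the rank. This yields a normalized eigenfunction $e$, with eigenvalue $\la_i^2+O(1)$, such that the mean of $|e|^2$ over $\Sigma_i$ is at least $\la_i^{n-4n\eps_i}$. By H\"older's inequality,
\[
\|e\|_{L^p(\Sigma)}\gs\la_i^{\frac n2-\frac kp-2n\eps_i},\qquad2\le p\le\infty.
\]
Since $\eps_i\to0$, the theorem follows.\qed

\end{document}
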